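# Euclidean $k$-Steiner Trees in Time $\tilde O(n^{\lceil k/2\rceil+1})$

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ terminals in the plane, the Euclidean $k$-Steiner tree problem asks for a shortest tree that spans the terminals and has at most $k$ further vertices. For fixed $k$ and unrestricted coordinates, the fastest known algorithm takes $O(n^{2k})$ time. A recent reduction shows that the problem is at least as hard as $(k+2)$-SUM, which can be solved in roughly $n^{\lceil k/2\rceil+1}$ time.

We give a deterministic exact algorithm that runs in $n^{\lceil k/2\rceil+1}b^{O(1)}$ time for every fixed $k$, where $b$ is the number of bits per coordinate. This lowers the exponent of $n$ for all $k\ge2$. In particular, two Steiner points can be placed optimally in near-quadratic instead of quartic time. For even $k$ our exponent is optimal, unless the $(k+2)$-SUM hypothesis fails.

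**Keywords:** Steiner tree, Steiner points, exact algorithm, meet in the middle, fine-grained complexity

## 1 Introduction

Let $P$ be a set of $n$ *terminals* in the plane. A network connecting $P$ can often be shortened by adding junctions, called *Steiner points*. Shortest networks with arbitrarily many Steiner points are a classical subject [12, 14]. When junctions are expensive, it is natural to allow only $k$ of them. A shortest tree under this restriction is a *$k$-Steiner tree*.

Georgakopoulos and Papadimitriou [11] compute a $1$-Steiner tree in $O(n^2)$ time, and leave the case $k=2$ open. Brazil, Ras, Swanepoel, and Thomas [7] obtain $O(n^{2k})$ time for every fixed $k$, also for other norms and objectives. Later work gives a practical exact algorithm [6], but to our knowledge the exponent $2k$ has not been improved.

Recently, Bhore, Kisfaludi-Bak, Marx, and Odak [5] gave a $2^{O(k\log k)}(n+L)^{O(1)}$-time algorithm for terminals on an $L\times L$ grid. This bound is exponential in the number of bits per coordinate. They also prove that the general problem is W[1]-hard, by a reduction from $(k+2)$-SUM. So the exponent of $n$ presumably has to grow with $k$. However, meeting in the middle [13] solves $(k+2)$-SUM in about $n^{\lceil k/2\rceil+1}$ time, which leaves a gap of almost a factor four in the exponent.

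**Problem Statement.** We ask for the best exponent of $n$ for a fixed $k\ge1$. The terminals are distinct and have integer coordinates of at most $b$ bits, so $\log n=O(b)$. Throughout, constants may depend on $k$, and $\tilde O$ hides a polynomial in $b$ whose degree may depend on $k$. For polynomially bounded coordinates, the hidden factor is polylogarithmic in $n$. We write
$$H=\lceil k/2\rceil+1.$$

**Our Contributions.** We compute a $k$-Steiner tree in $\tilde O(n^H)$ time (Theorem 10). For $k=2,3,4$, the exponent drops from $4,6,8$ to $2,3,3$. Together with the reduction of [5], this determines the exponent for every even $k$ under the $(k+2)$-SUM hypothesis (Corollary 12). We do not claim optimality for odd $k$.

An optimal tree consists of edges between terminals and a few *pieces*, in which edges meet at $120^\circ$. By Maxwell's formula [12], the length of a piece is the modulus of a sum of rotated terminals. This suggests splitting the terminals into two halves and finding a closest pair of partial sums. The difficulty is that the formula underestimates the length when the piece does not exist, and existence is a nonlinear condition on both halves.

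Our main idea is to partition a piece so that each half, on its own, determines the orientation of the piece. We show that this can be done accurately enough to make all conditions that involve both halves linear. For this, each half must know a terminal close to the vertex at which we partition. Guessing that terminal would cost a factor $n$, which we avoid by a monotonicity argument. We handle the remaining, smaller pieces with representative families, following [5], and show how to compute these families in near-linear time.

**Organization.** Section 2 describes the structure of an optimal tree. Section 3 shows how to find a nearby terminal. In Section 4 we combine small pieces, and in Section 5 we find a large piece and prove the main theorem. Section 6 gives the lower bound, and Section 7 lists open questions.

## 2 The structure of an optimal tree

We identify the plane with $\mathbb C$ and write $\langle z,z'\rangle=\operatorname{Re}(z\bar z')$. Every number we compute is defined by a formula of constant size in $O(1)$ rationals of $O(b)$ bits. Such numbers can be compared in $\tilde O(1)$ time, and the nonzero ones have absolute value between $2^{-O(b)}$ and $2^{O(b)}$ [3]. The length of the minimum spanning tree of $P$ also occurs below, but it cancels in every comparison.

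A *scale* is one of the $O(b)$ powers of two in this range. To *guess* an object is to try all possibilities for it. We use that the lower envelope of $N$ univariate semialgebraic functions of constant description complexity has $\tilde O(N)$ intervals and can be computed in $\tilde O(N)$ time [16].

A *network* $N$ is a connected straight-line graph on some terminals and Steiner points, and $|N|$ is its length. A *solution* is a network that contains $P$ and has at most $k$ Steiner points. Number the terminals. We fix a solution $T$ that minimizes, in this order,

1. the length,
2. the number of Steiner points, and
3. the sum, over all edges between a terminal and a Steiner point, of the index of the terminal.

We call its edges *$T$-edges*. The vertices of $T$ are distinct points, and $T$ is a minimum spanning tree of them. So two vertices on different sides of a $T$-edge $vw$ have distance at least $|vw|$. In particular, no vertex is closer than $|vw|$ to both $v$ and $w$, and adjacent $T$-edges make an angle of at least $60^\circ$.

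Every Steiner point has degree at least three, and the unit vectors along its edges sum to zero. Rubinstein, Thomas, and Weng [15] prove that a Steiner point of degree five cannot occur in a shortest solution (see also [7, Section 4]). Degree six cannot occur either: the neighbors would form a regular hexagon, and exchanging a spoke for a side would give degree five. Thus a Steiner point either has three edges at $120^\circ$, or has two pairs of opposite edges. In the latter case we call it a *crossing*.

**Pieces.** A *full tree* is a tree with edges of positive length, whose leaves are terminals and whose other vertices are Steiner points with three edges at $120^\circ$. A segment between two terminals is a full tree. There are $O(1)$ full trees on a given set of at most $k+2$ leaves, and they can be found in $\tilde O(1)$ time [14].

Take the $T$-edges incident to Steiner points and separate them at the terminals. This gives the *components* of $T$. Next, remove every crossing by merging its opposite edges. This splits the components into full trees, which we call *pieces* (compare [5, 6]). If the pieces have $m_1,m_2,\dots$ leaves, then
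$$\sum_i(m_i-2)+\#\text{crossings}\le k. \tag{1}$$
The *branch* of a piece $Q$ at a vertex $v$ through an incident edge $e$ consists of $e$ and the part of $Q-e$ that does not contain $v$. Its *leaves* are the terminals in that part.

Suppose one end of a segment of length $\ell$ moves a distance $x$ at an angle $\alpha$ to the segment. By the law of cosines, the new length is at most
$$\ell-x\cos\alpha+x^2/(2\ell). \tag{2}$$

**Lemma 1.** *The lengths of the four $T$-edges at a crossing differ by a factor of at most $288$.*

*Proof.* Let the crossing $z$ be the origin. Name its neighbors so that $p,p'$ are opposite, $q,q'$ are opposite, and $\angle pzq=\angle p'zq'\le90^\circ$. Call $p,q$ partners, and likewise $p',q'$. Let $\nu$ be the smallest of the four lengths.

By (2), replacing $zp$ by $qp$ adds at most $|q|^2/(2|p|)$. Moving $z$ by $\nu/2$ towards $p'$ then saves at least $\nu/2-\nu/4$, as the linear terms for $q$ and $q'$ cancel. Hence $|p|\le2|q|^2/\nu$. By symmetry, this holds for every neighbor and its partner.

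Assume $|q|=\nu$. Then $|p|\le2\nu$, and the replacement adds at most $\nu/2$. Let $M=\min(|p'|,|q'|)$. After the replacement, move $z$ by $M/5$ along the bisector of $\angle p'zq'$. This saves at least $\sqrt2M/5-M/25-M/5>M/24$. So $M\le12\nu$, and the fourth length is at most $2M^2/\nu\le288\nu$. ∎

It follows that every $T$-edge on an edge $e$ of a piece has length $\Theta(|e|)$, and that two edges meeting in a crossing have lengths within a constant factor.

**Lemma 2.** *Let $e$ and $f$ be distinct edges at a Steiner point $v$ of a piece $Q$. The part of $Q-f$ that contains $v$ has a terminal within distance $O(|e|)$ of $v$.*

*Proof.* Let $K$ be a large constant. As $Q$ has at most $2k+1$ edges, there is a $t=K^i|e|$ with $0\le i\le2k+1$ such that no edge has its length in $(t,Kt]$. Let $S$ be the set of vertices reachable from $v$ in $Q-f$ along edges of length at most $t$. It suffices to show that $S$ contains a terminal.

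Suppose it does not. Then $|S|+1\ge3$ edges other than $f$ leave $S$, and all are longer than $Kt$. Their outward unit vectors differ by multiples of $60^\circ$. Together with the outward unit vector of $f$ they sum to zero, so their own sum is nonzero. Hence they are not three vectors at $120^\circ$, and two of them make an angle of at most $60^\circ$.

These two edges start at distinct vertices $v',v''\in S$, with $|v'v''|=O(t)$. Let $v'x'$ and $v''x''$ be their first $T$-edges, and let $\Lambda=\Omega(Kt)$ be the smaller of the two lengths. Delete these two $T$-edges and the vertex $v'$, and reattach the other $T$-edges of $v'$ to $v''$. Add a Steiner point at distance $\Lambda/2$ from $v''$, in the direction that bisects the two edge directions, and join it to $v''$, $x'$, and $x''$. By (2), the length changes by at most
$$3|v'v''|+\Lambda/2-2\Lambda(\sqrt3/4-1/8)\le3|v'v''|-\Lambda/10.$$
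This is negative for large $K$, a contradiction. ∎

## 3 Anchors for branches

Let $d(v)$ be the distance from a point $v$ to the nearest terminal. An *anchor* of $v$ is a terminal within distance $O(d(v))$ of $v$. In particular, the only anchor of a terminal is the terminal itself. In this section we show that, when we enumerate the leaves of a branch, we can also obtain an anchor of its root without losing a factor $n$.

**Lemma 3.** *For $1\le j\le k+1$, we can compute in $\tilde O(n^j+n^2)$ time a list of $\tilde O(n^j)$ tuples of $j+1$ terminals with the following property. If $T$ has no crossings and $B$ is a branch with $j$ leaves at a vertex $v$ of a piece, then some tuple consists of the leaves of $B$ and an anchor of $v$.*

*Proof.* We guess $B$ as an abstract tree rooted at $v$. Assume first that $j\ge2$. A deepest Steiner point of $B$ has two leaves as children. Let $q$ be the one with the longer edge, and let $\ell$ be the length of that edge.

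We guess the other $j-1$ leaves. We also guess a dyadic square that contains $q$ and has side $\Theta(\ell)$ and diameter less than $\ell$. The sibling of $q$ is within distance $2\ell$ of $q$, so there are $\tilde O(1)$ choices for the square. The terminals in it are the *candidates*. We will spend $\tilde O(n)$ time per guess.

Consider an edge $ww'$ on the path from $q$ to $v$, where $w'$ is the parent of $w$. Take the abstract subtree of $B$ rooted at $w$, move its leaf $q$ to a candidate $x$, and join $w$ to a point $t$. Let $f_x(t)$ be the minimum length of this tree over all positions of its Steiner points. If $w=q$, this means $f_x(t)=|xt|$. The function $f_x$ is $1$-Lipschitz and semialgebraic of constant complexity.

**Claim A.** *For $t$ on $ww'$, the value $f_q(t)$ is the length of the part of $B$ below $t$, and $q$ is the candidate of lowest index that minimizes $f_x(t)$.*

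*Proof of Claim.* Every candidate $x$ has $|xq|<\ell$, so it lies on the same side as $q$ of the edge of $B$ at $q$. We may therefore replace the part of $B$ below $t$ by the tree defining $f_x(t)$, and straighten the bend at $t$. This gives a solution with as many Steiner points as $T$. Both statements follow from the choice of $T$. ◁

We walk from $q$ to $v$ and maintain a list of $\tilde O(n)$ pairs $(x,p)$ of a candidate and a terminal. The invariant is that one pair consists of $q$ and an anchor of the current vertex. We start with all pairs $(x,x)$. There are $O(1)$ steps, and each may increase the anchor constant by a constant factor and the list size by a factor $\tilde O(1)$.

**A step from $w$ to $w'$.** We keep all old pairs, and add new ones as follows. A *frame* consists of a scale $s$ and points $o,o'\in s\mathbb Z^2$ with $1000s\le|oo'|\le3000s$. We send each pair $(x,p)$ to the $\tilde O(1)$ frames with $|po|\le Cs$, for a large constant $C$.

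Consider a frame that receives a pair, and choose coordinates in which $o'$ lies directly to the right of $o$. Let $\sigma$ be the vertical segment of length $2s$ centered at the midpoint of $oo'$. Compute the lower envelope $F$ on $\sigma$ of the functions $f_x$ of the received candidates, breaking ties by index. This partitions $\sigma$ into intervals, possibly single points, each *owned* by a candidate.

Let $P'$ be the set of terminals within distance $2s$ of $o'$. For each scale $r\le s$ we do the following.

1. Call $p\in P'$ *exposed* if there is no $p'\in P'$ with $|pp'|\ge10r$ such that $p'-p$ is within $45^\circ$ of pointing left.
2. Choose a maximal set of exposed terminals with pairwise distances at least $10r$. Any two of them span a line steeper than $45^\circ$, so their heights differ by more than $7r$. Call them $y_1,y_2,\dots$ from bottom to top.
3. For each $i$, find a point $t_i\in\sigma$ that minimizes $F(t)+|ty_i|$. For indices out of range, let $t_i$ be the corresponding end of $\sigma$.
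4. Add the pair $(x,y_i)$ for each owner $x$ of an interval that meets $[t_{i-3},t_{i+3}]$.

**Claim B.** *Let $y,y'$ be within distance $2s$ of $o'$. Suppose that $y'$ is higher than $y$ and that the line $yy'$ has absolute slope at least $1/4$. If $t$ and $t'$ minimize $F(\cdot)+|\cdot\,y|$ and $F(\cdot)+|\cdot\,y'|$ on $\sigma$, then $t'$ is not below $t$.*

*Proof of Claim.* The segments $ty$ and $t'y'$ have absolute slope below $1/100$. So $t'y'$ is strictly above $ty$ at the smaller of the abscissas of $y$ and $y'$. If $t'$ were below $t$, the segments would cross, and $|ty'|+|t'y|<|ty|+|t'y'|$. Adding $F(t)+F(t')$ contradicts the choice of $t$ and $t'$. ◁

**Correctness.** Let $p$ be the anchor of $w$ that is paired with $q$. Take the frame with $1100s\le|ww'|<2200s$ in which $o$ and $o'$ are grid points nearest to $w$ and $w'$. We have $|pw'|=O(d(w')+s)$. So if $d(w')\ge s/2$, then $p$ is also an anchor of $w'$.

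Otherwise $|po|=O(s)$, and the frame receives $(q,p)$. Choose $r$ with $d(w')\le r<2d(w')$, or $r=\min(s,1/16)$ if $w'$ is a terminal. Let $p^*$ be a terminal nearest to $w'$. Then $p^*\in P'$.

We argue that $p^*$ is exposed. A terminal $p'$ witnessing the contrary would have $0<|w'p'|\le3s$ and $\angle ww'p'<45^\circ+6^\circ+1^\circ$. It would thus be closer than $|ww'|$ to both $w$ and $w'$, which is impossible.

Hence $|y_iw'|<11r$ for some $i$, and $y_i$ is an anchor of $w'$. (If $w'$ is a terminal, then $y_i=w'$, as the coordinates are integers.) If they exist, $y_{i-3}$ lies below $w'$ and $y_{i+3}$ lies above it. The lines joining them to $w'$ have absolute slope at least $(21-11)/(21+11)>1/4$.

Let $z$ be the point where $ww'$ crosses $\sigma$. By the Lipschitz property and Claim A, every $t\in\sigma$ satisfies
$$F(t)+|tw'|\ge f_q(w')=F(z)+|zw'|.$$
Claim B now gives $z\in[t_{i-3},t_{i+3}]$. By Claim A, $q$ owns $z$. So we add the pair $(q,y_i)$.

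**Running time.** Each terminal lies in $P'$ for $\tilde O(1)$ frames. Steps 1 and 2 do not depend on the guesses, so we perform them once for all frames, in $\tilde O(n^2)$ time.

By Claim B, the points $t_i$ are sorted along $\sigma$. We find them by the usual monotone search [1]: scan the intervals for the median index, and recurse on both sides. Step 4 adds at most six pairs per interval, plus one per point $y_i$. So the time and the output of a frame are near-linear in $|P'|$ plus the number of pairs it receives. These quantities sum to $\tilde O(n)$.

Finally, let $j=1$. There is a single step, from the leaf $q$ to $v$. We start with the pairs $(x,x)$ for all $x\in P$ and take $C=1$. The frame considered above then receives $q$, and receives only terminals within distance $2s<|qv|$ of $q$. Claim A holds for these terminals, and the rest of the proof is unchanged. ∎

## 4 Combining small pieces

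For a set $A$ of pairs of terminals, let $\mu(A)$ be the length of a minimum spanning tree of $P$ when the pairs in $A$ have length zero. The *pairs of a network* join one of its terminals to each of the others. The *cost* of a family of networks is their total length plus $\mu(A)$, where $A$ consists of all their pairs.

A family with at most $k$ Steiner points extends to a solution whose length is at most its cost. We call such a family *optimal* if its cost is $|T|$. The components of $T$ form an optimal family.

### 4.1 Representative families

Run Kruskal's algorithm on $P$ with union by size. When an edge merges two sets, make the root of the smaller set a child of the root of the larger, and give this new tree edge the length of the merging edge as its weight. The result is a rooted tree $U$ on $P$ of depth $O(\log n)$, with weights $\omega$.

For every $t$, the edges of $U$ of weight at most $t$ induce the same partition of $P$ as the segments of length at most $t$. Hence $U$ can replace the complete graph in the definition of $\mu$:
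$$\mu(A)=\omega(U)-\max\{\omega(D): D\subseteq E(U),\ (U-D)\cup A\text{ is connected}\}. \tag{3}$$
Every such set $D$ has at most $|A|$ edges, each on the path from an endpoint of a pair in $A$ to the root.

Bhore et al. [5] introduced representative families for this objective, building on valuated matroids [9] and on representative sets in linear matroids [10]. The next proof follows their use of degrees of determinants. Their algebraic algorithm needs polynomially bounded integer weights. The small depth of $U$ lets us use exact lengths and obtain near-linear time.

**Lemma 4.** *Let $h$ be a constant. Suppose we have a list of $N$ sets $A$ of at most $h$ pairs, each with a weight $W(A)$. Given $U$, we can select $O(1)$ of them in $\tilde O(N)$ time so that, for every set $B$ of at most $h$ pairs, a selected set minimizes $W(A)+\mu(A\cup B)$ over the list.*

*Proof.* Fix $0\le i,j\le h$. Give each edge $e$ of $U$ a vector $\xi_e$ of $i+j$ new indeterminates. We compute with finite sums $\sum_t c_tX^t$, where the exponents are real and the coefficients are integer polynomials in the indeterminates. These sums form an integral domain. We write $\deg$ for the largest exponent, with $\deg0=-\infty$.

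For a pair $pq$, let $\chi(pq,e)=[p\text{ is below }e]-[q\text{ is below }e]$, and let
$$y_{pq}=\sum_e\chi(pq,e)X^{\omega(e)}\xi_e.$$
For a sequence $S$ of $i+j$ pairs, the Cauchy–Binet formula gives
$$\det(y_{pq})_{pq\in S}=\sum_{|D|=i+j}\det\chi[S,D]\;X^{\omega(D)}\det(\xi_e)_{e\in D}.$$
The matrix $\chi$ is the standard representation of the graphic matroid with respect to the basis $U$. So $\det\chi[S,D]\ne0$ exactly when $(U-D)\cup S$ is a spanning tree. The polynomials $\det(\xi_e)_{e\in D}$ are linearly independent, so no terms cancel. By (3), the determinant has degree $\omega(U)-\mu(S)$ if $S$ is a forest, and vanishes otherwise.

For every listed $A$ and every $i$-element subset $A_0\subseteq A$, form the vector
$$Y=X^{-W(A)}\bigwedge_{pq\in A_0}y_{pq}.$$
It has $\binom{i+j}{i}$ coordinates. We process these vectors one at a time. Whenever we hold $\binom{i+j}{i}+1$ of them, we compute a nontrivial relation $\sum_\alpha c_\alpha Y_\alpha=0$ from their minors, and discard a vector $Y_\beta$ for which $\deg c_\beta$ is largest.

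Let $Y'=\bigwedge_{pq\in B_0}y_{pq}$ for any set $B_0$ of $j$ pairs. Taking the exterior product of the relation with $Y'$ shows that
$$\deg(Y_\beta\wedge Y')\le\max_{\alpha\ne\beta}\deg(Y_\alpha\wedge Y').$$
Thus, for every $B_0$, the surviving vectors preserve the minimum of $W(A)+\mu(A_0\cup B_0)$ over the choices for which $A_0$ and $B_0$ together form a forest. We select every $A$ that has a surviving vector for some $i,j$.

Now let $A$ be best for $B$. Choose a maximal forest in $A\cup B$, and partition it into $A_0\subseteq A$ and $B_0\subseteq B$. Some selected $A'$ has a subset $A'_0$ with
$$W(A')+\mu(A'\cup B)\le W(A')+\mu(A'_0\cup B_0)\le W(A)+\mu(A_0\cup B_0)=W(A)+\mu(A\cup B).$$

Each coordinate of $y_{pq}$ has $O(\log n)$ terms. Every expression we compute is a polynomial of constant size in such coordinates and the monomials $X^{-W(A)}$. It can therefore be expanded in $\tilde O(1)$ time. ∎

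### 4.2 Gates

To join pieces at crossings, we use a discrete certificate that two edges meet. A *gate* $g$ consists of a scale $r$ and points $g_1,\dots,g_4\in\frac r2\mathbb Z^2$. A segment *fits the first side* of $g$ if its endpoints are within distance $2r$ of $g_1$ and $g_2$, respectively. The *second side* is defined by $g_3$ and $g_4$. We require that every segment fitting the first side meets every segment fitting the second.

A gate is *near* a terminal if its four points are within distance $C'r$ of that terminal, for a large constant $C'$. There are $\tilde O(1)$ gates near each terminal.

The crossings of $T$ define a forest on the pieces. Suppose that it is rooted, and that an edge $e$ of a piece crosses an edge $e'$ of a child piece. By Lemma 1, $|e'|=\Theta(|e|)$, and the crossing has distance $\Omega(|e|)$ from all four endpoints. The angle between the edges is between $60^\circ$ and $120^\circ$. So for a sufficiently small scale $r=\Theta(|e|)$, there is a gate with $g_1,g_2$ within $r/2$ of the endpoints of $e$, and $g_3,g_4$ within $r/2$ of those of $e'$. We call it the *gate of the crossing*. By Lemma 2, it is near a leaf of each of the two pieces.

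Let $N$ be a network containing a marked segment that fits the second side of $g$. We can *attach* $N$ to any edge that fits the first side, by placing one Steiner point where the two meet.

**Lemma 5.** *Let $\mathcal Q$ be a list of $\tilde O(n^H)$ full trees. In $\tilde O(n^H)$ time we can compute a table $\mathcal C$, and a table $\mathcal C(g)$ for each gate $g$ near a terminal. Each table holds $O(1)$ networks, and those in $\mathcal C(g)$ have a marked segment that fits the second side of $g$. Moreover:*

1. *If all pieces of $T$ are in $\mathcal Q$, then a subfamily of $\mathcal C$ is optimal.*
2. *If all pieces except one piece $Q$ are in $\mathcal Q$, then some optimal family consists of members of $\mathcal C$ and one further network. This network is obtained from $Q$ by attaching a member of $\mathcal C(g)$ for the gate $g$ of each crossing on $Q$, where $Q$ is taken as a root.*

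*Proof.* We fill the tables in $k+1$ rounds. In a round we consider each $Q'\in\mathcal Q$. In all possible ways, we choose at most $k$ gates near its leaves, each with an edge of $Q'$ that fits its first side, and attach an entry from the table of each gate. We keep the results that have at most $k$ Steiner points. These have $O(1)$ terminals each.

We propose each result for $\mathcal C$. We also propose it for $\mathcal C(g)$ whenever $g$ is near a leaf of $Q'$ and an edge of $Q'$ fits its second side, and mark that edge. This gives $\tilde O(1)$ proposals for each $Q'$.

For each table and each number of Steiner points, we reduce the proposals with Lemma 4, using their lengths as weights. We add the selected ones to the table. For $\mathcal C$, we represent a network by its pairs. For $\mathcal C(g)$, we add to $P$ a dummy terminal $\star$ whose distance from $P$ exceeds the diameter of $P$, and represent a network by the pairs joining $\star$ to its terminals. Attaching the network to a piece then corresponds to one more pair, from $\star$ to a leaf of that piece. This pair does not depend on the attached network, so it can be included in the set $B$ of Lemma 4.

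Consequently, a proposal that occurs in an optimal family, as a member or as an attachment at $g$, can be replaced by an entry of the corresponding table with equally many Steiner points. The family stays optimal.

Root the forest of pieces, with $Q$ as a root in the second case. Start from the components of $T$ and process the pieces other than $Q$ bottom-up. When we reach a piece of height $i\le k$, the subtrees of its children have been replaced by entries from the first $i$ rounds. The piece with these attachments is proposed in round $i+1$, so it can be replaced in turn. This proves both statements. ∎

## 5 Finding a large piece

In this section we assume the second case of Lemma 5, where the missing piece $Q$ has $m\ge3$ leaves. We first partition $Q$. We then define configurations that certify a tree of the same shape, and search for the best configuration by meeting in the middle.

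**Partition.** Choose a Steiner point $c$ of $Q$ whose branches $B_1,B_2,B_3$ each have at most $m/2$ leaves. Let $c_i$ be the neighbor of $c$ in $B_i$, let $\beta_i=|B_i|$, and let $\delta=\min_i|cc_i|$. Root $Q$ at $c$, and for $v\ne c$ let $\ell_v$ be the total length below $v$. Define
$$a_i=\min\Bigl(\{\delta/\beta_i\}\cup\{|vw|/\ell_v : v\ne c\text{ is in }B_i,\ w\text{ is a child of }v\}\Bigr).$$
We number the branches so that $a_1\le a_2\le a_3\le1$. As we will see, $a_i$ measures both how far $B_i$ can be turned and how accurately its leaves, with an anchor of $c$, determine its orientation.

Deleting the edge $cc_1$ leaves a tree $Q_0$ rooted at $c$ and a tree $Q_1$ rooted at $c_1$. Put $\ell_c=\beta_2+\beta_3$. For every edge $e$ of $Q$ and each endpoint $v$ of $e$,
$$a_1\ell_v\le|e|\ \text{ if }v\in Q_1,\qquad a_2\ell_v\le2|e|\ \text{ if }v\in Q_0. \tag{4}$$
Indeed, for $v\ne c$ in $B_i$ the definition gives $a_i\ell_v\le|e|$. For $v=c$ we have $a_2\ell_c\le a_2\beta_2+a_3\beta_3\le2\delta$.

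**Drawings.** Let $u$ be the unit vector from $c$ to $c_1$. Put $\lambda_{c_1}=1$ and $\lambda_c=-1$. For any other vertex $w$, let $\lambda_wu$ be the direction of the edge from its parent. The children $w,w'$ of a vertex $v$ in $Q_0$ or $Q_1$ have labels $\lambda_ve^{\pm i\pi/3}$, so $\lambda_w+\lambda_{w'}=\lambda_v$. We guess the *shape* of $Q$, that is, the two abstract rooted trees with their labels. There are $O(1)$ shapes.

The following is Melzak's construction [14] for a prescribed direction. Assign arbitrary terminals to the leaves. Let $Z_v=\sum_p\bar\lambda_p\,p$, summed over the leaves $p$ of the subtree of $Q_0$ or $Q_1$ rooted at $v$, and let $Z=Z_c+Z_{c_1}$.

For a unit vector $\theta$, put $p(\theta)=p$ at the leaves. For a vertex $v$ with children $w,w'$, let $v(\theta)$ be the unique point for which both $Z_w-\bar\lambda_wv(\theta)$ and $Z_{w'}-\bar\lambda_{w'}v(\theta)$ lie in $\mathbb R\theta$. It is the intersection of two nonparallel lines. By induction from the leaves, there are real numbers $x_w(\theta)$ such that, for every vertex $v$ and child $w$,
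$$w(\theta)-v(\theta)=x_w(\theta)\lambda_w\theta,\qquad Z_v-\bar\lambda_vv(\theta)=\ell_v(\theta)\theta. \tag{5}$$
Here $\ell_v(\theta)$ is the sum of $x_w(\theta)$ over the proper descendants $w$ of $v$. If these numbers are nonnegative, then $\ell_v(\theta)$ is the length of the drawing below $v$.

The equations defining $v(\theta)$ read $\operatorname{Im}(\bar\lambda_w\,\bar\theta v(\theta))=\operatorname{Im}(\bar\theta Z_w)$. Hence $\bar\theta v(\theta)$, $x_w(\theta)$, and $\ell_v(\theta)$ are given by expressions that are real-linear in $\theta$ and real-linear in the tuple of leaves, with constant coefficients.

For the true leaves and $\theta=u$, the drawing is $Q$ itself, and (5) gives Maxwell's formula $Z=|Q|u$. For these leaves we also have
$$|v(\theta)-v|+|\ell_v(\theta)-\ell_v|=O(\ell_v|\theta-u|). \tag{6}$$
To see this, note that the construction commutes with translations. Move $v$ to the origin, so that all leaves below it have modulus at most $\ell_v$, and use linearity in $\theta$.

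**Configurations.** For $j\ge3$, divide the boundary of $[-1,1]^2$ into $2^j$ equal segments, starting at a corner, and project them radially to the unit circle. We call the results *standard arcs*. They are nested and span at most $45^\circ$. We write arcs counterclockwise. A *configuration* consists of:

- a terminal for each leaf of the shape;
- standard arcs $I=[\varphi^-,\varphi^+]\subseteq J=[\theta^-,\theta^+]$ and a number $\rho>0$;
- at most $k$ *attachments*, each given by an edge $v_1v_2$ of the shape (possibly $cc_1$), a gate $g$, and an entry of $\mathcal C(g)$;
- a subfamily of $\mathcal C$, and a set $D$ of $O(1)$ edges of $U$.

We intend to draw $Q_1$ with a direction in $I$ and $Q_0$ with a direction in $J$. The configuration is *valid* if the following hold for all $\varphi\in I$ and both $\theta\in\{\theta^-,\theta^+\}$.

- **(V1)** $x_w(\varphi)\ge0$ for every non-root vertex $w$ of $Q_1$, and $\rho\ge\ell_{c_1}(\varphi)$.
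- **(V2)** $x_w(\theta)\ge0$ for every non-root vertex $w$ of $Q_0$, and $\langle Z-\rho\varphi,\theta\rangle>\ell_c(\theta)$.
- **(V3)** $\langle Z-\rho\varphi^-,i\theta^-\rangle\ge0\ge\langle Z-\rho\varphi^+,i\theta^+\rangle$.
- **(V4)** For each attachment, with gate of scale $r$, and for $j=1,2$, the real and imaginary parts of $\bar\psi\,(v_j(\psi)-g_j)$ lie in $[-r,r]$. Here $\psi=\varphi$ if $v_j\in Q_1$, and $\psi=\theta$ otherwise.
- **(V5)** The shape with its attachments and the chosen members of $\mathcal C$ have at most $k$ Steiner points in total. Their pairs, together with $U-D$, connect $P$.

If the chosen table entries have total length $W$, the *value* of the configuration is
$$\rho+\min_{\varphi\in I}|Z-\rho\varphi|+W+\omega(U)-\omega(D).$$

**Analysis.** We show that the minimum value of a valid configuration is $|T|$.

**Lemma 6.** *From a valid configuration we can construct a family with at most $k$ Steiner points whose cost is at most the value of the configuration.*

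*Proof.* Every $\theta\in J$ is a nonnegative combination of $\theta^-$ and $\theta^+$ whose coefficients sum to at most $\sqrt2$. By linearity, (V2) holds for all $\theta\in J$. Likewise, (V4) gives $|v_j(\psi)-g_j|\le2r$ for all $\psi$ in the relevant arc.

Taking $\theta=\varphi$ in (V2) shows that $\langle Z,\varphi\rangle>\rho$ for all $\varphi\in I$. Let $\varphi\in I$ be closest in angle to $Z$. It minimizes $|Z-\rho\varphi|$. Write $Z-\rho\varphi=\rho'\theta$ with $\rho'>0$ and $|\theta|=1$.

We claim that $\theta\in J$. If $Z$ points into $I$, then $\theta=\varphi$. If $Z$ is counterclockwise from $I$, then $\varphi=\varphi^+$, and $Z-\rho\varphi^+$ has positive components along $\varphi^+$ and $i\varphi^+$. By (V3), $\theta$ then lies between $\varphi^+$ and $\theta^+$. The remaining case is symmetric.

Draw $Q_1$ with direction $\varphi$ and $Q_0$ with direction $\theta$, and join their roots. By (5),
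$$c_1(\varphi)-c(\theta)=(\rho-\ell_{c_1}(\varphi))\varphi+(\rho'-\ell_c(\theta))\theta.$$
Both coefficients are nonnegative by (V1) and (V2). The two drawings have lengths $\ell_{c_1}(\varphi)$ and $\ell_c(\theta)$, so the whole tree has length at most $\rho+\rho'$. Each edge with an attachment fits the first side of its gate, so we can attach the table entries. The lemma follows from (V5) and (3). ∎

Let $\varepsilon>0$ be a small constant. The *target* is the following configuration. It has the true leaves of $Q$, the attachments and members of $\mathcal C$ from the optimal family in Lemma 5, and a set $D$ attaining (3) for that family. Its arcs $I\subseteq J$ contain $u$ and have widths $\Theta(\varepsilon a_1)$ and $\Theta(\varepsilon a_2)$. Its number $\rho$ is a multiple of a scale $\Theta(\varepsilon\delta)$, and is within $\varepsilon\delta$ of $\beta_1-\delta/2$.

**Lemma 7.** *For sufficiently small $\varepsilon$, the target is valid and has value $|T|$.*

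*Proof.* By (4) and (6), replacing $u$ by $\varphi\in I$ in $Q_1$, or by $\theta\in J$ in $Q_0$, moves each endpoint of each edge $e$ by $O(\varepsilon|e|)$. So all numbers $x_w$ stay positive. The gate of a crossing on $e$ has $r=\Theta(|e|)$, and $g_1,g_2$ are within $r/2$ of the true endpoints. This gives (V4).

Next, (6) and $a_1\beta_1\le\delta$ give
$$\rho-\ell_{c_1}(\varphi)\ge|cc_1|-\delta/2-O(\varepsilon\delta)>0.$$
This completes (V1). For (V2), we have
$$Z-\rho\varphi=(|Q|-\rho)u+\rho(u-\varphi)=(\ell_c+\delta/2)u+O(\varepsilon\delta).$$
As $a_2\ell_c\le2\delta$, its inner product with any $\theta\in J$ is $\ell_c+\delta/2+O(\varepsilon\delta)$. By (6), $\ell_c(\theta)=\ell_c+O(\varepsilon\delta)$. This completes (V2).

For (V3), we have
$$\langle Z-\rho\varphi^+,i\theta^+\rangle=-|Q|\sin\angle(u,\theta^+)+\rho\sin\angle(\varphi^+,\theta^+)\le0,$$
since $\rho\le|Q|$ and $\varphi^+$ lies between $u$ and $\theta^+$. The other inequality is symmetric. Condition (V5) holds by construction. Finally, $u\in I$ implies $\rho+\min_{\varphi\in I}|Z-\rho\varphi|=|Q|$. So the value is the cost of the optimal family. ∎

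**Running time.** We split a configuration into two *halves*.

- The left half holds the leaves of $B_1$ and some leaves of $B_3$, as well as $I$, $\rho$, and the subfamily of $\mathcal C$.
- The right half holds the remaining leaves.
- Both halves hold $J$.
- Each attachment belongs to one half, which has a leaf near its gate.
- Each edge of $D$ belongs to one half, and lies on the root path in $U$ of a terminal occurring in that half.

We guess the division of the leaves. We also guess which edges carry attachments and in which half, the numbers of terminals and Steiner points of the chosen entries, and the number of edges of $D$ in each half. There are $O(1)$ possibilities.

**Lemma 8.** *In $\tilde O(n^H)$ time we can compute lists of left and right halves that, for the correct guesses, contain the two halves of the target.*

*Proof.* We first list $\tilde O(n^H)$ possibilities for the leaves of each half, together with a terminal $p_0$ that has $|p_0c|=O(\delta)$. The two halves need not use the same $p_0$. By Lemma 2, some leaf of $Q$ is within distance $O(\delta)$ of $c$.

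Suppose that $m\le k+1$. Let $p_0$ be that leaf. Each branch has at most $\lfloor m/2\rfloor$ leaves. We can thus divide $B_3$ so that each half has at most $\lfloor m/2\rfloor\le H-1$ leaves other than $p_0$. Each half guesses these leaves and $p_0$.

Otherwise $m=k+2$, and by (1) there are no crossings. We divide $B_3$ so that each half has at most $\lceil m/2\rceil=H$ leaves. Lemma 3 lists the leaves of $B_1$ with an anchor $p_0$ of $c$, and likewise those of $B_2$. Here $|p_0c|=O(d(c))=O(\delta)$. Each half guesses its remaining leaves.

We now show that the half containing $B_i$, for $i\in\{1,2\}$, can estimate $u$ with error $O(a_i)$. If $a_i=\delta/\beta_i$, it uses
$$Z_{c_i}-\bar\lambda_{c_i}p_0=\beta_iu+O(\delta).$$
Otherwise, $a_i=|vw|/\ell_v$ for a vertex $v$ of $B_i$ and a child $w$. Apply Lemma 2, with $f$ the edge above $v$. It gives a leaf $p$ below $v$ with $|pv|=O(|vw|)$, and by (5),
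$$Z_v-\bar\lambda_vp=\ell_vu+O(|vw|).$$
In both cases the half can compute the left-hand side, after a guess among $O(1)$ options. Its direction is within $O(a_i)$ of $u$. (If the vector is zero, then $a_i=\Omega(1)$ and any direction will do.)

So, after guessing the scale of $a_i$, the left half has $O(1)$ choices for $I$ and the right half has $O(1)$ choices for $J$. The left half guesses $J$ among the $O(b)$ standard arcs containing $I$. Since $|Z_{c_1}-p_0|=\beta_1+O(\delta)$, it has $O(1)$ choices for $\rho$ once it has guessed the scale of $\delta$. There are $\tilde O(1)$ choices for the gates, the table entries, and the edges of $D$. ∎

**Lemma 9.** *Given lists of left and right halves of total size $N$, we can find in $\tilde O(N)$ time a valid configuration of minimum value among those formed by one half from each list.*

*Proof.* We treat each arc $J$ separately. Condition (V1) concerns only the left half. By linearity in the leaves, each inequality in (V2)–(V4) compares a number that depends on the left half with a number that depends on the right half. The quantifier over $\varphi\in I$ affects only the left number, so we remove it by taking the extreme value.

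For (V5), number the vertices of $U$ in preorder. A terminal lies below an edge exactly when its number lies in the interval of that edge. So the order of $O(1)$ preorder numbers and interval endpoints determines which terminals lie in which component of $U-D$. It therefore determines whether (V5) holds, and whether the two parts of $D$ are disjoint.

Thus each half has $O(1)$ keys, and the outcomes of the comparisons between keys determine whether two halves form a valid configuration. Fix one of the $O(1)$ accepting outcomes. Discard the halves whose own keys are ordered differently. Each remaining left half defines an axis-parallel box in the key space of the right halves. A range tree [4] then writes the accepted pairs as a union of products $\mathcal L\times\mathcal R$ with $\sum(|\mathcal L|+|\mathcal R|)=\tilde O(N)$.

Consider one product. Write $Z=Z_L+Z_R$ according to the division of the leaves. Up to the common term $\omega(U)$, the value has the form
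$$W_L+W_R+\min_{\varphi\in I}\bigl|(Z_L-\rho\varphi)-(-Z_R)\bigr|,$$
where $W_L$ and $W_R$ each depend on one half. This is an additively weighted distance between the circular arc $Z_L-\rho I$ and the point $-Z_R$.

By (V2), $\langle Z_L-\rho\varphi,\theta^+\rangle>\langle-Z_R,\theta^+\rangle$ for all pairs in the product and all $\varphi\in I$. So one line $\sigma$, perpendicular to $\theta^+$, separates all the arcs from all the points. Every segment from an arc to a point meets $\sigma$. The minimum value is therefore
$$\min_{t\in\sigma}\Bigl(\min_{L\in\mathcal L}\bigl(W_L+\operatorname{dist}(t,Z_L-\rho I)\bigr)+\min_{R\in\mathcal R}\bigl(W_R+|t+Z_R|\bigr)\Bigr).$$
We compute the two lower envelopes, overlay them, and minimize their sum on each interval. This takes $\tilde O(|\mathcal L|+|\mathcal R|)$ time. ∎

**Theorem 10.** *Let $k\ge1$ be fixed, and let $P$ be a set of $n$ points in the plane with $b$-bit integer coordinates. A shortest tree that spans $P$ and has at most $k$ Steiner points can be computed deterministically in $n^{\lceil k/2\rceil+1}b^{O(1)}$ time.*

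*Proof.* We compute $U$ in $\tilde O(n^2)$ time; note that $H\ge2$. Let $\mathcal Q$ contain all full trees with at most $H$ leaves. Apply Lemma 3 with $j=H$, and add all full trees on the resulting tuples. Then $|\mathcal Q|=\tilde O(n^H)$.

At most one piece of $T$ is missing from $\mathcal Q$. Indeed, suppose that two pieces have more than $H$ leaves. Each has at least $\lceil k/2\rceil$ Steiner points. By (1), both have exactly $H+1$ leaves, and there are no crossings and no other pieces. Lemma 3, with $v$ a leaf, then shows that both pieces are in $\mathcal Q$.

We compute the tables of Lemma 5, and use (3) to evaluate all subfamilies of $\mathcal C$ with at most $k$ Steiner points. For every shape and every guess, we also apply Lemmata 8, 9, and 6. Every family we obtain has at most $k$ Steiner points. If no piece is missing, one of them is optimal by Lemma 5. If one piece is missing, one of them is optimal by Lemma 7.

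We take a cheapest family, and output a minimum spanning tree of $P$ and its Steiner points. The total time is $\tilde O(n^H)$. ∎

## 6 Optimality for even $k$

In $r$-SUM we are given sets $A_1,\dots,A_r$ with $n$ integers in total, each of absolute value $n^{O(r)}$. We must decide whether there are $a_i\in A_i$ that sum to zero. The *$r$-SUM hypothesis* states that there is no $O(n^{\lceil r/2\rceil-\gamma})$-time algorithm for any $\gamma>0$. It was recently refuted for $r=3$ [2], and, with randomized algorithms, for all odd $r\ge3$ [8]. To our knowledge it remains open for even $r\ge4$.

The reduction of Bhore et al. fixes a full tree with $k+2$ leaves. It represents each number in $A_i$ by one terminal, placed by an affine map on a short segment through the $i$-th leaf. For fixed $k$ it gives the following.

**Lemma 11** (Bhore et al. [5, Theorem 1.4 and Section 8]). *An instance of $(k+2)$-SUM with $n$ numbers reduces in near-linear time to deciding whether a planar $k$-Steiner tree of $O(n)$ terminals, with $O(\log n)$-bit integer coordinates, has at most a given length.*

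**Corollary 12.** *Let $k\ge2$ be even. The planar $k$-Steiner tree problem can be solved in $\tilde O(n^{k/2+1})$ time. Unless the $(k+2)$-SUM hypothesis fails, it cannot be solved in $\tilde O(n^{k/2+1-\gamma})$ time for any $\gamma>0$.*

For odd $k\ge3$, adding the set $\{0\}$ reduces $(k+1)$-SUM to $(k+2)$-SUM. Under the $(k+1)$-SUM hypothesis, our exponent is thus within one of the optimum.

## 7 Future work

The exponent for odd $k$ remains open. Can the new 3SUM algorithms be used to find a $1$-Steiner tree in truly subquadratic time? It would also be interesting to remove the dependence on $b$ in the real RAM model. Finally, our algorithm relies on a single angle determining the orientation of a full tree. This fails in three dimensions, where we do not know the right exponent.
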